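\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=26mm]{geometry}
\allowdisplaybreaks

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\half}[1]{\frac{#1}{2}}

\newtheorem{thm}{Theorem}[section]
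\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Liftings and strong multiplicity one in arbitrary weights]{Liftings and strong multiplicity one\\ for Siegel modular forms of arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how Atobe's two theorems on Siegel cusp forms of level one extend to all vector weights.
We prove a lifting theorem with no lower bound on the weights, in which the sign condition is necessary and sufficient.
We also remove the exceptional case from the strong multiplicity one theorem for scalar weights,
and show that for vector weights strong multiplicity one holds exactly in the degrees $1$, $2$, $3$, $4$ and $7$.
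\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Two basic problems on modular forms ask which Euler products are their $L$-functions,
and whether a form can be recovered from its $L$-function.
We study them for Siegel cusp forms, with no restriction on the weight.
\vskip 10pt

For $\bk=(k_1,\dots,k_n)\in\Z^n$ with $k_1\ge\dots\ge k_n$, let $V_\bk$ be the representation of $\GL_n(\C)$ of highest weight $\bk$,
and let $S_\bk(\Sp_n(\Z))$ be the space of $V_\bk$-valued Siegel cusp forms of degree $n$.
Hecke eigenforms are always cuspidal.
It is convenient to record a weight by the set
\[
H(\bk)=\{k_1-1,k_2-2,\dots,k_n-n\}.
\]
By Arthur \cite{Ar}, a Hecke eigenform $g$ has an $A$-parameter $\psi_g=\boxplus_i\tau_i[d_i]$.
Here $\tau_i$ is a self-dual cuspidal automorphic representation of $\GL_{n_i}(\A)$, and
\[
L(s,g,\std)=\prod_iL(s,\tau_i[d_i]),\qquad
L(s,\tau[d])=\prod_{j=1}^dL\Big(s+\half{d+1}-j,\tau\Big).
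\]
Atobe \cite{At} deduced the following two results from Arthur's multiplicity formula.
\vskip 5pt

\noindent{\bf Atobe's lifting theorem:}
Let $g\in S_\bk(\Sp_n(\Z))$ be a Hecke eigenform with $k_n>n$.
Then $\psi_g\boxplus\tau_f[2d]$ is the parameter of a Hecke eigenform in two cases.
In the first, $\tau_f$ is attached to $f\in S_{2k}(\SL_2(\Z))$ with $k>d$, and either
$k+d-1<k_n-n$, $k\equiv d+n\bmod 2$, or $k-d>k_1-1$, $k\equiv d\bmod 2$.
In the second, $\tau_f$ is the representation of $\GL_4(\A)$ attached to $f\in S_{(k+j,k)}(\Sp_2(\Z))$ with even $k>2d+1$ and even $j>2d-1$,
and $H(\bk)$ avoids $[\half j-d+1,\half j+k+d-2]$.
\vskip 5pt

\noindent{\bf Atobe's strong multiplicity one theorem:}
Two Hecke eigenforms of degree $n$ and scalar weights with the same Satake parameters at almost all primes are proportional,
provided that the two weights are not $\half n$ and $\half n+1$.
\vskip 5pt

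In the lifting theorem both $g$ and its lift generate discrete series at infinity.
In that range all parameters are known by Chenevier--Renard \cite{CR} and Chenevier--Lannes \cite[\S8.5]{CL}; see also \cite{ACIKY}.
Below it, M{\oe}glin--Renard \cite{MR3} found the $A$-packets containing a lowest weight module which is scalar, unipotent, or of regular infinitesimal character,
and Chenevier--Ta\"ibi \cite{CT} applied this to scalar weights.
For a general weight one has to find the real $A$-packets, and also to decide which square-integrable forms are cuspidal.
We do both, and obtain the following theorem.

For $\alpha\in\Z_{\ge0}$, let $\rho_\alpha$ be the representation of $W_\R$ induced from $z\mapsto(z/|z|)^\alpha$.
We write $[x,y]$ for the set of integers between $x$ and $y$. When $\alpha+d$ is odd, we put
\[
I(\alpha,d)=\Big[\half{\alpha-d+1},\half{\alpha+d-1}\Big].
\]

\begin{thm}[Lifting Theorem]\label{LT}
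Let $g\in S_\bk(\Sp_n(\Z))$ be a Hecke eigenform of any weight, with $\psi_g=\boxplus_i\tau_i[d_i]$.
Let $d\ge1$, and let $\tau$ be an everywhere unramified cuspidal automorphic representation of $\GL_{2r}(\A)$,
symplectic if $d$ is even and orthogonal if $d$ is odd.
Assume that $\tau_\infty$ has $L$-parameter $\rho_{\beta_1}\oplus\dots\oplus\rho_{\beta_r}$ with $\beta_t>0$ and $\beta_t+d$ odd.
Consider the multiset
\[
H'=H(\bk)\cup I(\beta_1,d)\cup\dots\cup I(\beta_r,d),
\]
and call a Hecke eigenform $F$ of degree $n+rd$ a \emph{lift} if
\[
L(s,F,\std)=L(s,g,\std)L(s,\tau[d]).
\]
\begin{enumerate}
\item[(A)]
Suppose that $H'$ has no repeated element, and define $\bk'$ by $H(\bk')=H'$.
Let $N_i$ be the number of pairs $(\alpha,t)$ such that $\rho_\alpha$ occurs in the $L$-parameter of $\tau_{i,\infty}$ and $0<\alpha<\beta_t$.
Then a lift of weight $\bk'$ exists if and only if
\begin{equation}\label{star}
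\ep(\tau_i\times\tau)^{\min\{d_i,d\}}=(-1)^{d_i(dN_i+n_ird/2)}\qquad\text{for all $i$}.
\end{equation}
It is unique up to a constant.
\item[(B)]
Suppose that $k_n>n$ or $0\notin H'$. If a lift exists, then $H'$ has no repeated element and the lift has weight $\bk'$.
\end{enumerate}
Here $\ep$ denotes the global root number. The case $n=0$, $\psi_g=\one[1]$ is allowed.
\end{thm}

\begin{rem}\label{remLT}
\begin{enumerate}
\item
The integer $rd$ is even, since $\tau$ has trivial central character.
The root numbers are archimedean, so \eqref{star} is a parity condition.
If $d$ is even, it holds automatically for even $d_i$, and for odd $d_i$ we have
\[
\ep(\tau_i\times\tau)=(-1)^{M_i}\prod_{t=1}^r(-1)^{n_i(\beta_t+1)/2},
\]
where $M_i$ counts the pairs $(\alpha,t)$ with $\alpha>\beta_t$.

\item
Taking $\tau=\tau_f$ gives Atobe's theorem, with the hypothesis $k>d$ deleted and $j>2d-1$ weakened to $j>0$.
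In its second case, $k_n>n$ can be deleted as well.
For instance, Ibukiyama's lifting of Type I \cite{Ib} to $S_m(\Sp_{2n}(\Z))$ exists for even $m,n$ with $2m>3n+2$,
whereas \cite{At} requires $m>2n$.

\item
In its first case, the parity rule changes when $k_n\le n$.
Let $g\in S_{13}(\Sp_{24}(\Z))$ have parameter $\tau_{\Delta_{12}}[12]\boxplus\one[25]$, where $\Delta_w$ denotes the normalized elliptic cusp form of weight $w\in\{12,16,18\}$.
Let $f\in S_{2k}(\SL_2(\Z))$ with $k-d\ge13$ and $d\le12$.
Then the lift by $\tau_f[2d]$ of weight $\bk'$ exists exactly when $d$ is even, whatever the parity of $k$.

\item
For even $d$ we prove a version of (A) for Hilbert--Siegel forms $g$ of any level (Theorem \ref{LT2}).
In the cases outside (B), all lifts are listed by Corollary \ref{class}.
We do not treat ramified $\tau$, and we give no formula for the Fourier coefficients of $F$.
\end{enumerate}
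\end{rem}
\vskip 10pt

Our second result settles strong multiplicity one in all weights.

\begin{thm}[Strong multiplicity one theorem]\label{SMO}
For $i=1,2$, let $F_i\in S_{\bk_i}(\Sp_n(\Z))$ be Hecke eigenforms with the same Satake parameters in $\mathrm{SO}_{2n+1}(\C)$ at almost all primes.
\begin{enumerate}
\item[(A)]
The forms $F_1$ and $F_2$ are proportional if $\bk_1=\bk_2$, if both weights are scalar, or if $n\in\{1,2,3,4,7\}$.
\item[(B)]
If they are not proportional, then $H(\bk_2)$ is obtained from $H(\bk_1)$ by changing the sign of one element,
and every Hecke eigenform with these Satake parameters is a multiple of $F_1$ or of $F_2$.
\item[(C)]
In every degree $n\notin\{1,2,3,4,7\}$, infinitely many standard $L$-functions are shared by two non-proportional Hecke eigenforms.
\end{enumerate}
\end{thm}

For example, there are Hecke eigenforms of degree $5$ and weights $(24,11,11,4,4)$ and $(24,11,11,5,5)$ with the same standard $L$-function.
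One member of such a pair can even have scalar weight (Remark \ref{37}).

The proofs proceed as follows.
\begin{description}
\item[Step 1]
A real $A$-packet contains at most two lowest weight modules $L^+$ and $L^-$, each once (Proposition \ref{real}).
We reduce this to the unipotent case of \cite{MR3} by translation functors and a character computation.
The analogous problem for $\U(p,q)$ was solved by Horinaga \cite{Ho}.
\item[Step 2]
A square-integrable holomorphic form is non-cuspidal exactly when certain local conditions hold and certain central $L$-values are nonzero (Proposition \ref{cusp}).
The shape of this criterion, and the use of $A$-parameters to control poles of Eisenstein series, are due to M{\oe}glin \cite{Moe2,Moe5}.
Her criterion concerns cohomological representations, so we give a direct proof for holomorphic ones.
Eisenstein series of small weight were studied classically by Weissauer \cite{W2}.
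\item[Step 3]
We compare the signs for $g$ and for its lift, and show that the lift inherits the obstruction which makes $g$ cuspidal.
\item[Step 4]
We find the degrees in which $L^+$ and $L^-$ can both give cusp forms of level one.
\end{description}
\vskip 10pt

Step 1 occupies \S\ref{sec.packets} and Step 2 occupies \S\ref{sec.cusp}.
The two theorems are proved in \S\ref{sec.LT} and \S\ref{sec.SMO}.
As in \cite{At}, Arthur's classification is taken as an input throughout.

\section{Arthur's multiplicity formula and lowest weight modules}\label{sec.packets}
Let $\F$ be a totally real field with ring of adeles $\A$, and let $\Sp_n$ be the symplectic group of rank $n$.
The symbols $\times$ and $\rtimes$ denote normalized parabolic induction.

\subsection{Arthur's multiplicity formula}
A global $A$-parameter $\psi=\boxplus_i\tau_i[d_i]$ is a formal sum of \emph{distinct} symbols with $\sum_in_id_i=2n+1$.
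Here $\tau_i$ is a unitary cuspidal representation of $\GL_{n_i}(\A)$, orthogonal for odd $d_i$ and symplectic for even $d_i$,
and the central characters satisfy $\prod_i\omega_{\tau_i}^{d_i}=\one$.
By \cite{JS2}, an integral combination of symbols $\tau[d]$ is determined by its Satake parameters at almost all places.

Let $\phi_{i,v}$ be the $L$-parameter of $\tau_{i,v}$. Its exponents lie in $(-\half1,\half1)$.
To $\psi_v=\bigoplus_i\phi_{i,v}\boxtimes S_{d_i}$, where $S_d$ is the $d$-dimensional irreducible representation of $\SL_2(\C)$,
Arthur attaches a finite multiset $\Pi_{\psi_v}$.
Each member $\pi_v$ carries a character of the component group.
We write $\pair{\psi',\pi_v}$ for its value on the element given by an orthogonal summand $\psi'$ of $\psi_v$.
This sign is multiplicative in $\psi'$, and $\pair{\psi_v,\pi_v}=1$.
At every real place we use the Whittaker datum of \cite{At}.

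\begin{thm}[{\cite[Theorem 1.5.2]{Ar}}]\label{AMF}
The space $\cA^2(\Sp_n(\A))$ of square-integrable automorphic forms is the direct sum, over all $\psi$,
of the representations $\otimes'_v\pi_v$ with $\pi_v\in\Pi_{\psi_v}$ and
\begin{equation}\label{sign}
\prod_v\pair{\phi_{i,v}\boxtimes S_{d_i},\pi_v}=\prod_{j\ne i}\ep(\tau_i\times\tau_j)^{\min\{d_i,d_j\}}\qquad\text{for all $i$}.
\end{equation}
\end{thm}

The product over $i$ of either side is $1$, so any one of these equations follows from the others.
Moreover $\ep(\tau_i\times\tau_j)=1$ if $d_i\equiv d_j\bmod2$ \cite[Theorem 1.5.3]{Ar}.

\subsection{M{\oe}glin's results}
Let $v$ be finite. Fix a character $\chi_v$ with $\chi_v^2=\one$ and an integer $b\ge1$, and put $\nu^s=\chi_v|\cdot|^s$.
For an irreducible representation $\sigma$ of $\Sp_n(\F_v)$, let $\kappa(\sigma)$ be the largest $k$ for which there is an embedding
\begin{equation}\label{emb}
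\sigma\hookrightarrow\underbrace{\nu^{-b}\times\dots\times\nu^{-b}}_{k}\rtimes\sigma'.
\end{equation}
Equivalently, it is the largest $k$ such that a Jacquet module of $\sigma$ has a constituent $(\nu^{-b})^{\otimes k}\otimes\sigma'$.

\begin{prop}\label{padic}
\begin{enumerate}
\item
The packet $\Pi_{\psi_v}$ is multiplicity-free.
\item
It has an unramified member if and only if all $\tau_{i,v}$ are unramified. This member is unique, and its character is trivial.
\item
Let $d$ be even, let $\xi_1,\dots,\xi_r$ be characters with exponents in $(-\half1,\half1)$, and let $\pi_v\in\Pi_{\psi_v}$.
Then $\xi_1\circ\det_d\times\dots\times\xi_r\circ\det_d\rtimes\pi_v$ is irreducible and lies in the packet of
$\psi_v\oplus\bigoplus_t(\xi_t\oplus\xi_t^{-1})\boxtimes S_d$.
The two component groups are equal, and so are the two characters.
\item
For $\pi_v\in\Pi_{\psi_v}$, the integer $\kappa(\pi_v)$ is at most the number of irreducible summands of $\psi_v$ of the form $\chi_v\boxtimes S_\alpha\boxtimes S_{\alpha+2b}$.
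\end{enumerate}
\end{prop}

See \cite{Moe4} for (1), \cite[Proposition 4.4]{Moe3} and \cite[Lemma 4.1.1]{T} for (2),
\cite{Moe1} and \cite[Proposition 5.1]{X} for (3), and \cite[Proposition 8.3]{X} for (4).
Parameters with nonzero exponents are handled by \cite[Proposition 5.1]{Moe5}.

\subsection{M{\oe}glin--Renard's results}
We now work with $\Sp_n(\R)$, its maximal compact subgroup $K\cong\U(n)$, and the usual subalgebras $\p^\pm$.
Let $\mathcal M(\bk)$ be the generalized Verma module generated by a copy of $V_\bk$ which is killed by $\p^-$.
Its unique irreducible quotient is the lowest weight module $L(\bk)$.
The infinitesimal character is given by $H(\bk)$.

Let $a\ge0$, and let $\Lambda$ be a finite set of integers, with $\Lambda\subset\Z_{\ge0}$ if $a>0$. Put
\[
m=\#\Lambda,\qquad n=m+a,\qquad c=\min(\Z_{\ge0}\setminus\Lambda).
\]
We define $L^+(\Lambda,a)=L(\bk)$ by $H(\bk)=\Lambda\cup[-a,-1]$.
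If $1\le c\le a$, we define $L^-(\Lambda,a)$ by replacing $-c$ with $c$ in this set.
Otherwise we put $L^-(\Lambda,a)=0$.

Suppose that the packet of the localization $\psi$ of a global parameter at a real place contains some $L(\bk)$.
The infinitesimal character is integral and the exponents lie in $(-\half1,\half1)$. Hence
\begin{equation}\label{good}
\psi=\Big(\bigoplus_{i=1}^p\rho_{\alpha_i}\boxtimes S_{d_i}\Big)\oplus\psi_u,
\qquad\alpha_1\ge\dots\ge\alpha_p>0,\quad\alpha_i+d_i\text{ odd},
\end{equation}
where $\psi_u$ is a sum of \emph{unipotent blocks} $\eta\boxtimes S_d$ with $\eta\in\{\one,\sgn\}$ and $d$ odd.
Put $D=\sum_id_i$. Then $\psi_u^0=\psi_u\otimes\sgn^D$ is a parameter for $\Sp_{n-D}(\R)$.

\begin{thm}[M{\oe}glin--Renard]\label{MR}
Let $\psi$ be as in \eqref{good}.
\begin{enumerate}
\item
The direct sum of the members of $\Pi_\psi$ is $\bigoplus_{q,\sigma}\cR(\alpha,q,\sigma)$, where $0\le q_i\le d_i$ and $\sigma\in\Pi_{\psi_u^0}$.
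The module $\cR(\alpha,q,\sigma)$ is cohomologically induced from a character of $\prod_i\U(d_i-q_i,q_i)$ and from $\sigma$.
It is unitary or zero, and the derived functors vanish in the other degrees.
We take $q=0$ to be the holomorphic choice.
\item
If $\alpha_1'\gg\dots\gg\alpha_p'\gg0$ and $\alpha_i'\equiv\alpha_i\bmod2$, then $\cR(\alpha',q,\sigma)$ is irreducible,
and $\cR(\alpha,q,\sigma)$ is its image under a translation functor.
\item
The constituents of $\cR(\alpha,0,\sigma)$ share one character.
Its value on $\rho_{\alpha_i}\boxtimes S_{d_i}$ is $(-1)^{d_i(d_1+\dots+d_{i-1})+d_i(d_i-1)/2}$.
On a sum of two unipotent blocks it agrees with the character of $\sigma$ for the Whittaker datum $\delta=(-1)^D$,
where $\delta=1$ stands for the fixed datum and $\delta=-1$ for the other one.
\item
If $\psi_u^0=\one\boxtimes S_{2a+1}$, then $\Pi_{\psi^0_u}$ consists of the trivial representation.
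Otherwise, $\Pi_{\psi_u^0}$ contains a lowest weight module if and only if
\[
\psi_u^0=u_1\oplus u_2\oplus u_3=(\sgn^l\boxtimes S_{2a+1})\oplus(\eta_0\boxtimes S_{2l-1})\oplus\eta_0\sgn^l,\qquad1\le l\le a+1.
\]
The lowest weight members are then the nonzero $\sigma=L^\pm([0,l-1],a)$, each with multiplicity one, and
\[
\pair{u_2\oplus u_3,\sigma}=(-1)^{\lfloor\delta l/2\rfloor},\qquad
\pair{u_1\oplus u_2,\sigma}=\begin{cases}\pm1&\text{if }\eta_0=\sgn^l,\\ \pm\delta(-1)^{l+1}&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{thm}

Parts (1)--(3) are proved in \cite{MR1,MR2} and recalled in \cite{MR3}. For (4), see \cite[\S5, \S18]{MR3}.

\subsection{Lowest weight modules in $A$-packets}
For Laurent polynomials $f_1,\dots,f_n$ in $t$, write $f_1\wedge\dots\wedge f_n=\det(f_i(t_j))$.
For a finite set $I\subset\Z$, let $t^I$ be the wedge of the $t^x$, $x\in I$, in decreasing order.
If $X$ has finite length and its constituents are lowest weight modules, let $\mathrm{ch}X$ be its formal character on the diagonal torus of $K$, and put
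\[
[X]=\det(t_j^{-i}-t_j^{i})_{1\le i,j\le n}\cdot\mathrm{ch}X.
\]
Weyl's formulas give $[\mathcal M(\bk)]=t^{H(\bk)}$.
Looking at terms of lowest degree, one sees that $[X]$ determines the constituents of $X$. Set
\begin{align*}
X(\Lambda,a)&=t^\Lambda\wedge(t^{-1}-t)\wedge\dots\wedge(t^{-a}-t^a),\\
Y(\Lambda,a)&=t^\Lambda\wedge(t^{-1}+t)\wedge\dots\wedge(t^{-a}+t^a).
\end{align*}
Formulas of the following kind are known from Enright's work on unitary highest weight modules. We include a proof.

\begin{lem}\label{char}
Let $\Lambda\subset\Z_{\ge0}$ and $L^\pm=L^\pm(\Lambda,a)$. Then $[L^+]+[L^-]=X(\Lambda,a)$.
If $0\in\Lambda$, then also $[L^+]-[L^-]=Y(\Lambda,a)$.
\end{lem}
\begin{proof}
The case $m=0$ is clear.
Otherwise, write $\Lambda=\{\ell_1>\dots>\ell_m\}$.
Let $E$ be the representation of the compact group $\mathrm O(2m)$ with Young diagram $(\ell_i-m+i)_i$.
By \cite{KaV}, its Howe lift to $\Sp_n(\R)$ is $L^+$. If $0\in\Lambda$, the lift of $E\otimes\det$ is $L^-$. If $0\notin\Lambda$, then $E\otimes\det\cong E$.
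The trace of $(h,t)$ on the Fock space is $\prod_jt_j^m\det(1-t_jh)^{-1}$ for $|t_j|<1$.
We integrate it against the character of $E$ over each component of $\mathrm O(2m)$.
Up to nonzero constants, the results are $\mathrm{ch}L^++\mathrm{ch}L^-$ and, when $0\in\Lambda$, $\mathrm{ch}L^+-\mathrm{ch}L^-$.

Put $x=t+t^{-1}$ and $y_i=2\cos\theta_i$, and let $V$ denote the Vandermonde determinant.
We have $\det(t_j^{-i}-t_j^i)=\pm V(x)\prod_j(t_j^{-1}-t_j)$ and Cauchy's identity
\[
\frac{V(x_1,\dots,x_n)V(y_1,\dots,y_k)}{\prod_{i,j}(x_j-y_i)}
=\pm\frac1{x-y_1}\wedge\dots\wedge\frac1{x-y_k}\wedge1\wedge x\wedge\dots\wedge x^{n-k-1}.
\]
On the identity component, $h$ has $k=m$ rotation angles $\theta_i$ and the trace is $\prod_{i,j}(x_j-y_i)^{-1}$.
The character of $E$ times Weyl's measure is proportional to $\det(\cos\ell_j\theta_i)V(y)\,d\theta$.
On the other component, $h$ has eigenvalues $\pm1$ and $k=m-1$ angles, and the trace has the extra factor $\prod_j(t_j^{-1}-t_j)^{-1}$.
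When $0\in\Lambda$, the character times the measure is proportional to $\det(\sin\ell_j\theta_i)_{i,j<m}V(y)\prod_i\sin\theta_i\,d\theta$.
Since
\[
\int_0^\pi\frac{(t^{-1}-t)\cos\ell\theta}{x-2\cos\theta}\,d\theta=\pi t^\ell\quad(\ell\ge0),\qquad
\int_0^\pi\frac{\sin\ell\theta\,\sin\theta}{x-2\cos\theta}\,d\theta=\half\pi t^\ell\quad(\ell\ge1),
\]
both identities hold up to constants. The terms of lowest degree show that the constants are $1$.
\end{proof}

\begin{defi}\label{holo}
A parameter \eqref{good} is \emph{holomorphic of type $(\Lambda,a)$} if there is $0\le l\le a+1$ such that:
\begin{itemize}
\item
the sets $I(\alpha_1,d_1),\dots,I(\alpha_p,d_p),[0,l-1]$ are disjoint, with union $\Lambda$;
\item
$\Lambda\subset\Z_{\ge0}$ if $a>0$;
\item
with $m=\#\Lambda$, we have $\psi_u=\sgn^m\boxtimes S_{2a+1}$ if $l=0$, and
$\psi_u=(\sgn^m\boxtimes S_{2a+1})\oplus(\eta\boxtimes S_{2l-1})\oplus\eta\,\sgn^l$ for some $\eta\in\{\one,\sgn\}$ if $l\ge1$.
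\end{itemize}
For $I\subset\Lambda$, we put $s_\Lambda(I)=(-1)^{\#\{(x,y)\in I\times\Lambda\,\mid\,x<y\}}$.
\end{defi}

\begin{prop}\label{real}
Let $\psi$ be as in \eqref{good}. Then $\Pi_\psi$ contains a lowest weight module if and only if $\psi$ is holomorphic.
If $\psi$ has type $(\Lambda,a)$, these members are the nonzero $L^\pm=L^\pm(\Lambda,a)$, each with multiplicity one. We have
\[
\pair{\rho_{\alpha_i}\boxtimes S_{d_i},L^\pm}=s_\Lambda(I(\alpha_i,d_i)),\qquad
\pair{\sgn^m\boxtimes S_{2a+1},L^\pm}=(-1)^{m(m-1)/2}.
\]
If $l\ge1$, the product of the signs of the two remaining blocks is $s_\Lambda([0,l-1])$, and
\[
\pair{\eta\boxtimes S_{2l-1},L^\pm}=\pm(-1)^{m(m-1)/2}\times\begin{cases}1&\text{if }\eta=\sgn^m,\\(-1)^{m+1}&\text{otherwise}.\end{cases}
\]
\end{prop}
\begin{proof}
Suppose that $L(\bk)$ is a constituent of $\cR(\alpha,q,\sigma)$. We first show that $q=0$ and that $\sigma$ is a lowest weight module.
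By unitarity and Theorem \ref{MR} (2), $L(\bk)$ embeds in $\cR'\otimes W$, where $\cR'=\cR(\alpha',q,\sigma)$ and $W$ is finite dimensional.
Since $\cR'$ is irreducible, it is a quotient of $L(\bk)\otimes W^\vee$.
So the weights of the center of $K$ on $\cR'$ are bounded below, and $\cR'$ is a lowest weight module.
As it is unitary, all its weights have non-negative entries.

Let $\mu$ be the highest weight of a $K$-type of $\sigma$.
For $\alpha'$ large enough, $\mu$ gives a $K$-type in the bottom layer of $\cR'$ \cite[\S V.6]{KnV}.
If $q_i>0$, its highest weight has an entry $-\alpha_i'/2+O(1)$, which is impossible.
Hence $q=0$, and its last $n-D$ entries are $\mu+(D,\dots,D)$.
Thus the entries of every $\mu$ are at least $-D$, and $\sigma$ is a lowest weight module.

It remains to compute $\cR=\cR(\alpha,0,\sigma)$ for $\sigma$ in Theorem \ref{MR} (4). Put $I_i=I(\alpha_i,d_i)$. Then
\begin{equation}\label{wedge}
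[\cR]=t^{I_1}\wedge\dots\wedge t^{I_p}\wedge[\sigma].
\end{equation}
Indeed, the Euler characteristic of the derived functors is computed on $K$ by the generalized Blattner formula \cite[Theorem 5.64]{KnV}, which is linear in $\mathrm{ch}\,\sigma$.
For a generalized Verma module in place of $\sigma$, that formula reduces \eqref{wedge} to the Borel--Weil--Bott theorem for $\U(n)$.

So $\cR=0$ unless the $I_i$ are disjoint. Assume that they are, and let $S$ be their union.
Each $I_i$ has positive center. Hence, if $S$ has a negative element, then $\{-1,0,1\}\subset S$.

If $\sigma$ is trivial, then $[\cR]=X(S,a)$.
For $a=0$, induction in stages shows that $\cR$ is a generalized Verma module. Being unitary, it equals $L^+(S,0)$.
For $a>0$, we have $X(S,a)=0$ if $\pm1\in S$. Otherwise $S\subset\Z_{\ge0}$, and $\cR=L^+(S,a)\oplus L^-(S,a)$ by Lemma \ref{char}.

If $\sigma=L^\pm([0,l-1],a)$, then $[\sigma]=\half1(X\pm Y)([0,l-1],a)$.
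So $\cR=0$ if $S$ meets $[0,l-1]$.
Otherwise $\Lambda=S\cup[0,l-1]\subset\Z_{\ge0}$ and $[\cR]=\half1(X\pm Y)(\Lambda,a)$, so that $\cR=L^\pm(\Lambda,a)$.

The signs follow from Theorem \ref{MR} (3), (4), using $m=D+l$ and $\pair{\psi,L^\pm}=1$.
\end{proof}

\section{Holomorphic automorphic forms and cuspidality}\label{sec.cusp}
An automorphic form on $\Sp_n(\A)$ is \emph{holomorphic of weight $(\bk_v)_{v\mid\infty}$} if, for each real $v$, it is $V_{\bk_v}$-isotypic under $K_v$ and killed by $\p_v^-$.
An irreducible $\pi\subset\cA^2(\Sp_n(\A))$ is \emph{holomorphic} if $\pi_v\cong L(\bk_v)$ for all real $v$.
By Theorem \ref{AMF} and Propositions \ref{padic} (1) and \ref{real}, such a $\pi$ has multiplicity one.
In this section we decide when it is cuspidal.

\subsection{Siegel operators}
Let $P_j$ be the standard parabolic subgroup with Levi subgroup $\GL_j\times\Sp_{n-j}$.
The following is the usual description of Siegel's operator; compare \cite{W1}.

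\begin{lem}\label{siegel}
\begin{enumerate}
\item
Let $\varphi$ be holomorphic of weight $(\bk_v)$, with constant term $\varphi_{P_j}\ne0$.
Then $k_{v,n-j+1}=\dots=k_{v,n}=k$ for an integer $k$ independent of $v$.
On the Levi subgroup, $\varphi_{P_j}$ is a finite sum of functions $\chi(\det h)|\det h|^k\varphi'(g)$,
where $\chi$ is a Hecke character with $\chi_v=\sgn^k$ for all real $v$, and $\varphi'$ is holomorphic of weight $(k_{v,1},\dots,k_{v,n-j})_v$.
\item
If $L(\bk)\hookrightarrow\xi_n\times\dots\times\xi_1\rtimes\one$ for characters $\xi_i$ of $\R^\times$, then $\xi_i=\sgn^{k_i}|\cdot|^{k_i-i}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The constant term corresponds to holomorphic functions on a product of Siegel upper half spaces which are invariant under the real points of the unipotent radical.
Such a function depends only on the diagonal blocks of size $n-j$.
Its values lie in the space of unipotent invariants $\bigotimes_vV_{(k_{v,n-j+1},\dots,k_{v,n})}\boxtimes V_{(k_{v,1},\dots,k_{v,n-j})}$.
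They are fixed by a congruence subgroup of $\GL_j(\F)$, acting on the first factors.
Zariski density in $\SL_j$ makes these factors one-dimensional, and Dirichlet's unit theorem makes $k$ independent of $v$.
Strong approximation for $\SL_j$ gives the rest.

(2) The embedding gives a nonzero holomorphic $V_\bk$-valued function which is invariant under all real translations, hence constant.
Its value is a lowest weight vector of $V_\bk$, and this determines the character of the torus.
\end{proof}

\subsection{Intertwining operators}
Fix an integer $b\ge1$ and a Hecke character $\chi$ with $\chi^2=\one$. Write $\nu^s$ for $\chi|\cdot|^s$ and for its local components.
For a representation $\sigma$ of $\Sp_n(\F_v)$ of finite length, let $o(\sigma)$ be the order of the pole at $s=b$ of the standard intertwining operator
\[
M(s,\sigma)\colon\nu^s\rtimes\sigma\to\nu^{-s}\rtimes\sigma.
\]

\begin{lem}\label{local}
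\begin{enumerate}
\item
If $v$ is finite and $\sigma$ is irreducible, then $o(\sigma)=\kappa(\sigma)$.
\item
Let $v$ be real. If $k_n>n-b$ or $n=0$, then $o(L(\bk))=0$. If $k_n=n-b$ and $\chi_v=\sgn^{k_n}$, then $o(L(\bk))\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that, at any place, an embedding \eqref{emb} implies
\begin{equation}\label{ineq}
k\le o(\sigma)\le k+o(\sigma').
\end{equation}
The operator $M(s,\sigma)$ is the restriction of $M_3M_2M_1$.
Here $M_1$ moves $\nu^s$ to the right of the $k$ copies of $\nu^{-b}$, $M_2$ is induced from $M(s,\sigma')$, and $M_3$ moves $\nu^{-s}$ back to the left.
At $s=b$, the operator $M_1$ converges, and $M_3$ is a product of $k$ operators with simple poles and nonzero scalar residues.
This gives the upper bound.
For $f\in\nu^s\rtimes\sigma$, the value $(M_2M_1f)(1)$ is obtained by applying the evaluation map $\sigma\to\sigma'$ to $f$
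and integrating over one Bruhat cell of $P_1\bs\Sp_{n+1}$.
Choose $f$ whose support meets the closure of this cell in a small compact subset of the cell.
Then the integral is entire, and it can be made nonzero at $s=b$. This gives the lower bound.

(1) Take $k=\kappa(\sigma)$ and $\sigma'$ irreducible, so that $\kappa(\sigma')=0$. We must show that $o(\sigma')=0$.
If there were a pole, its leading coefficient would give a nonzero map from the Jacquet module of $\nu^b\rtimes\sigma'$ to $\nu^{-b}\otimes\sigma'$,
vanishing on the functions supported in the open double coset.
By the geometric lemma, the other double cosets contribute only the character $\nu^b$ of $\GL_1$ and the characters occurring in the Jacquet module of $\sigma'$.
None of these is $\nu^{-b}$.

(2) The second assertion follows from Casselman's embedding theorem, Lemma \ref{siegel} (2) and \eqref{ineq}.
For the first, embed $L(\bk)$ in $\delta_1|\cdot|^{-x_1}\times\dots\times\delta_t|\cdot|^{-x_t}\rtimes\sigma_0$
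with $\delta_i$ discrete series, $\sigma_0$ tempered, and $x_1\ge\dots\ge x_t>0$.
The exponents in Lemma \ref{siegel} (2) increase from left to right, while a discrete series of $\GL_2(\R)$ embeds with decreasing exponents.
So the $\delta_i$ are characters, and $x_1=n-k_n<b$ if $t>0$.
Hence, near $s=b$, the operator is the restriction of a composite of convergent integrals.
\end{proof}

For a global parameter $\psi=\boxplus_i\tau_i[d_i]$, let $e_v(\psi)\ge0$ be the order of the pole at $s=b$ of
\[
\br_v(s,\psi)=\prod_i\frac{L(s-\half{d_i-1},\tau_{i,v}\otimes\chi_v)}{L(s+\half{d_i+1},\tau_{i,v}\otimes\chi_v)}.
\]
For finite $v$, this is the number in Proposition \ref{padic} (4). Therefore
\begin{equation}\label{bound}
o(\pi_v)=\kappa(\pi_v)\le e_v(\psi)\qquad(v<\infty,\ \pi_v\in\Pi_{\psi_v}).
\end{equation}
Equality holds if $\pi_v$ and $\chi_v$ are unramified, because $M(s,\pi_v)$ then acts on the spherical vector by $\br_v(s,\psi)$.

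A completed cuspidal $L$-function has no zero outside $0<\re(s)<1$ \cite{JS1}.
Hence, for a cuspidal $\pi$ with parameter $\psi$, the order of the pole of the global operator $M(s,\pi)$ at $s=b$ is
\begin{equation}\label{order}
o(\pi)=p(\psi)-\sum_{d_i=2b}\mathrm{ord}_{s=1/2}L(s,\tau_i\otimes\chi)+\sum_v\big(o(\pi_v)-e_v(\psi)\big).
\end{equation}
Here $p(\psi)$ counts the summands of $\psi$ among $\chi[2b+1]$ and $\chi[2b-1]$. A negative order means that the operator vanishes at $s=b$.

\subsection{A criterion for cuspidality}
\begin{prop}\label{cusp}
Let $\pi\subset\cA^2(\Sp_n(\A))$ be holomorphic of weight $(\bk_v)$, with parameter $\psi$.
Then $\pi$ is not cuspidal if and only if $\psi$ has a summand $\chi[2b+1]$, with $\chi$ a Hecke character and $b\ge1$, such that:
\begin{enumerate}
\item[(a)] $k_{v,n}=n-b$, $\chi_v=\sgn^{n-b}$ and $e_v(\psi)=1$ for every real $v$;
\item[(b)] $\kappa(\pi_v)=e_v(\psi)$ for every finite $v$;
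\item[(c)] $L(\half1,\tau_i\otimes\chi)\ne0$ whenever $d_i=2b$.
\end{enumerate}
\end{prop}

\begin{rem}\label{conda}
Let $v$ be real, let $\psi_v$ have type $(\Lambda,a)$, and let $\chi[2b+1]$ be a summand of $\psi$ with $b\ge1$.
Then (a) holds at $v$ if and only if $b=a$, $\chi_v=\sgn^m$, the block $\sgn^m\boxtimes S_{2a+1}$ occurs only once in $\psi_v$, and we are not in the case $\pi_v=L^-$, $c=a$.

Indeed, $a\ge b\ge1$ gives $\Lambda\subset\Z_{\ge0}$, so only unipotent blocks contribute to $e_v(\psi)$.
The block $\chi_v\sgn^\delta\boxtimes S_{2b'+1}$, $\delta\in\{0,1\}$, contributes the poles of $\Gamma(\half{s-b'+\delta})$.
Outside the excluded case we have $k_{v,n}=n-a$, and the assertion is clear.
In the excluded case, (a) would force $b=a-1$ and $\chi_v=\sgn^{m+1}$. Then $\sgn^m\boxtimes S_{2a+1}$ contributes a second pole.
\end{rem}

\begin{proof}[Proof of Proposition \ref{cusp}]
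Assume (a)--(c), and suppose that $\pi$ is cuspidal.
By Lemma \ref{local} and \eqref{order}, $M(s,\pi)$ has a pole at $s=b$.
The leading term of the corresponding Eisenstein series on $\Sp_{n+1}(\A)$ has the single cuspidal exponent $-b$, so it is square-integrable.
By its Satake parameters, its $A$-parameter must be $\psi+\chi[2b+1]-\chi[2b-1]$.
This contains $\chi[2b+1]$ twice, a contradiction.

Conversely, assume that $\pi$ is not cuspidal.
Take a nonzero holomorphic $\varphi\in\pi$ and the largest $j$ with $\varphi_{P_j}\ne0$.
By Lemma \ref{siegel} (1), $b=n-k_{v,n}$ is independent of $v$, and the constant term gives an embedding
\begin{equation}\label{ct}
\pi\hookrightarrow(\chi\circ{\det}_j)|\det|^{-b+\half{j-1}}\rtimes\pi_0
\hookrightarrow\nu^{-b}\times\nu^{-b+1}\times\dots\times\nu^{-b+j-1}\rtimes\pi_0.
\end{equation}
Here $\chi_v=\sgn^{n-b}$ for real $v$, and $\pi_0$ is cuspidal and holomorphic of weight $(k_{v,1},\dots,k_{v,n-j})_v$.
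A form is square-integrable exactly when the partial sums of its cuspidal exponents are negative \cite[I.4.11]{MW}. So $b\ge1$ and $j\le2b$.

Let $\psi_0$ be the parameter of $\pi_0$. Comparing Satake parameters, we find that $\chi^2=\one$ and
\begin{equation}\label{psi0}
\psi=\psi_0+\chi[2b+1]-\chi[2b+1-2j],
\end{equation}
with the convention $\chi[-d]=-\chi[d]$.
In particular, $\chi[2b+1]$ occurs in $\psi$ and not in $\psi_0$.
Since $\pi$ has multiplicity one, it lies in one summand of the decomposition along cuspidal data \cite[II.2.4]{MW}.
So only one pair $(\chi,\pi_0)$ occurs in $\varphi_{P_j}$.

We claim that $p(\psi_0)=1$ if $j=1$, and $p(\psi_0)=0$ if $j>1$.
For $j=1$ and $j=2b$, this follows from \eqref{psi0}.
For $1<j<2b$, the forms on $\Sp_{n-1}(\A)$ given by $\varphi_{P_1}$ have exponent $(-b+1,\dots,-b+j-1)$, so they are square-integrable.
Their parameter is $\psi_0+\chi[2b-1]-\chi[2b+1-2j]$. Hence $\chi[2b-1]$ does not occur in $\psi_0$.

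Lemma \ref{key} below therefore says that $o(\pi_0)\ge p(\psi_0)$.
All the other terms in \eqref{order} for $\pi_0$ are non-positive, by \eqref{bound} and Lemma \ref{local} (2). So they all vanish.
This gives (c), together with $e_v(\psi_0)=0$ for real $v$ and $\kappa(\pi_{0,v})=e_v(\psi_0)$ for finite $v$.
By \eqref{psi0},
\[
\frac{\br_v(s,\psi)}{\br_v(s,\psi_0)}=\frac{\zeta_v(s-b)\,\zeta_v(s+b-j+1)}{\zeta_v(s+b+1)\,\zeta_v(s-b+j)},
\]
so $e_v(\psi)=e_v(\psi_0)+1$ for all $v$. This proves (a).
Finally, the segments $[-b,-b+j-1]$ and $\{-b\}$ are not linked.
So at a finite place $\nu^{-b}$ commutes under $\times$ with the character of $\GL_j$ in \eqref{ct}.
Hence $\kappa(\pi_v)\ge\kappa(\pi_{0,v})+1=e_v(\psi)$, and (b) follows from \eqref{bound}.
\end{proof}

\subsection{Poles of Eisenstein series}
We keep the notation $\varphi$, $j$, $b$, $\chi$, $\pi_0$ of the second half of the last proof.

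\begin{lem}\label{key}
We have $o(\pi_0)\ge1$ if $j=1$, and $o(\pi_0)\ge0$ if $j>1$.
\end{lem}
\begin{proof}
Put $u=1$ if $j<2b$, and $u=j$ if $j=2b$. Let $P=P_u$.
Extend the character $|\det|$ of $\GL_u(\A)$ to a function $\mathbf h$ on $\Sp_n(\A)$ by the Iwasawa decomposition.
Let $E(z)$ be the Eisenstein series formed from
\[
f_z=\varphi_P\cdot\mathbf h^{2b-u+1+z}.
\]
It is meromorphic in $z$.
Its cuspidal components lie on the standard parabolic subgroup $Q$ with Levi subgroup $\GL_1^j\times\Sp_{n-j}$, and
\begin{equation}\label{EQ}
E(z)_Q=\sum_wM(w)(f_z)_Q
\end{equation}
(see \cite{MW,BL}). The poles of $E(z)$ are those of \eqref{EQ} \cite[I.4.10]{MW}.
The exponent of $\varphi_Q$ is $\lambda=(-b,\dots,-b+j-1)$. The exponent $\mu(z)$ of $(f_z)_Q$ and the signed permutations $w$ are as follows.
\begin{itemize}
\item
If $u=1$, then $\mu(z)=(b+z,-b+1,\dots,-b+j-1)$. An element $w$ moves the first entry to any position, with either sign.
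\item
If $u=2b$, then $\mu(z)=(-b+1+z,\dots,b+z)$. The $w\mu$ are the shuffles of $(\mu_1,\dots,\mu_k)$ with $(-\mu_j,\dots,-\mu_{k+1})$, for $0\le k\le j$.
\end{itemize}
Write $\Sigma_i(x)=x_1+\dots+x_i$ for $1\le i\le j$.
We have $\Sigma_i(\lambda)\le-b$, with equality for $i=u$.
The partial sums of $(-b+1,\dots,b)$ are negative, except for the last two, which are $0$ and $b$.
Hence $\Sigma_i(w\mu(0))\le b$, with equality only for $(w,i)=(1,u)$. Thus
\begin{equation}\label{neg}
\Sigma_i(w\mu(0)+\lambda)<0\quad\text{for }(w,i)\ne(1,u),\qquad\Sigma_u(\mu(z)+\lambda)=uz.
\end{equation}

\emph{We first show that $E(z)$ has a pole at $z=0$.} Suppose that it does not.
Fix a Siegel set $\fS$ which covers $\Sp_n(\F)\bs\Sp_n(\A)$.
Let $(t_1,\dots,t_n)$ be the real torus coordinates, and put $y_i=t_i/t_{i+1}$ with $t_{n+1}=1$.
On $\fS$ the $y_i$ are bounded below, the other coordinates lie in a compact set, and the measure on the torus is $\delta_B^{-1}\prod_idy_i/y_i$.
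An automorphic form with cuspidal support on $Q$ and cuspidal exponents $x$ is bounded on $\fS$ by a constant times
\[
\delta_B^{1/2}\sum_x\prod_{i\le j}y_i^{\re\Sigma_i(x)+\epsilon}\prod_{i>j}y_i^{-N},
\]
for any $\epsilon,N>0$.
This also holds for automorphic forms relative to $P$, such as $E(z)_P-f_z$, and it is locally uniform in holomorphic families \cite[I.4.1--I.4.4]{MW}.
Subtracting from a form its constant term along $P$ gains a further factor $y_u^{-N}$ \cite[I.2.10]{MW}. Now write
\[
E(z)\overline\varphi=f_z\overline{\varphi_P}+f_z(\overline\varphi-\overline{\varphi_P})+(E(z)-E(z)_P)\overline\varphi+(E(z)_P-f_z)\overline\varphi.
\]
By \eqref{neg}, the last three terms are dominated by one integrable function on $\fS$ for all small $z$.
The first term is non-negative for real $z$. Multiplied by $\delta_B^{-1}$, it depends on $y_u$ only through the factor $y_u^{uz}$.
So its integral over $\fS$ is finite for small $z<0$, and tends to $\infty$ as $z\to0^-$.
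The fibers of $\fS\to\Sp_n(\F)\bs\Sp_n(\A)$ have bounded cardinality. It follows that
\[
\int_{\Sp_n(\F)\bs\Sp_n(\A)}E(z)\overline\varphi
\]
converges absolutely for small $z<0$ and is unbounded as $z\to0^-$.
But this integral vanishes, because $E(z)$ and $\varphi$ have different Satake parameters at a fixed unramified place when $z<0$ is small.
This contradiction shows that $E(z)$ has a pole.

If $j=1$, then \eqref{EQ} reads $f_z+M(b+z,\pi_0)f_z$, and we are done.
\emph{Let $j>1$, and suppose that $o(\pi_0)<0$}, so that $M(b+z,\pi_0)$ vanishes at $z=0$.
Recall that the global operator on $\GL_2$ which exchanges $\nu^x$ and $\nu^y$ is holomorphic for $\re(x-y)>1$, and has a simple pole at $x-y=1$.

Let $u=1$. Each $M(w)$ is an initial part of the following chain.
First $\nu^{b+z}$ moves to the right; here $x-y\ge2b-j+1\ge2$ at $z=0$.
Then $M(b+z,\pi_0)$ is applied.
Then $\nu^{-b-z}$ moves to the left; here $x-y=i+z$ for $i=j-1,\dots,1$.
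Only the last step has a pole. It is simple, and it is cancelled by the zero of $M(b+z,\pi_0)$.
So $E(z)$ is holomorphic at $0$, a contradiction.

Let $u=2b$, and let $E^*\ne0$ be the leading coefficient of $E(z)$ at its pole.
The terms of \eqref{EQ} for $w=1$ and for the sign change of the last entry are holomorphic.
For every other $w$, all $\Sigma_i(w\mu(0))$ are negative. Hence $E^*$ is square-integrable.
It has the same $K_v$-types and infinitesimal characters as $\varphi$.
The Casimir identity then gives $\sum_Z\|ZE^*\|^2=0$, where $Z$ runs over an orthonormal basis of $\p_v^-$.
So $E^*$ is holomorphic of weight $(\bk_v)$, and its only exponent along $Q$ is $\lambda$, by Lemma \ref{siegel} (1).

As $-b+1$ occurs only once in $\lambda$, the equation $w\mu(0)=\lambda$ has just two solutions: $w_1$ with $k=j-1$, and $w_0$ with $k=0$.
The operator $M(w_1)$ is $M(b+z,\pi_0)$ followed by exchanges with $x-y=i+2z$ for $i=2b-1,\dots,1$. So it is holomorphic at $0$.
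It maps $(f_z)_Q$ into $\nu^{-b-z}\times(\chi\circ{\det}_{2b-1})|\det|^z\rtimes\pi_0$.
To obtain $M(w_0)$, one applies in addition the intertwining operator of $(\chi\circ{\det}_{2b-1})|\det|^z\rtimes\pi_0$.
This is attached to a discrete automorphic representation of the Levi subgroup, so it is holomorphic on $\re(z)=0$ by Langlands \cite[VI.2]{MW}.
Thus $E^*_Q=0$, and so $E^*=0$, a contradiction.
\end{proof}

\section{Applications to Siegel modular forms}
\subsection{Hecke eigenforms of level one}
Let $\F=\Q$.
The space $S_\bk(\Sp_n(\Z))$ is identified with the $\Sp_n(\widehat\Z)$-invariant part of the space of embeddings of $L(\bk)$ into the space of cusp forms (see \cite[\S3]{At}).
For unramified $\pi$ and $\chi$, condition (b) of Proposition \ref{cusp} is automatic.
The only everywhere unramified Hecke character of finite order is $\one$.
So Theorem \ref{AMF}, Propositions \ref{padic}, \ref{real}, \ref{cusp} and Remark \ref{conda} give the following.

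\begin{cor}\label{class}
Let $\psi=\boxplus_i\tau_i[d_i]$ be a global $A$-parameter.
The forms in $S_\bk(\Sp_n(\Z))$ with parameter $\psi$ span a space of dimension at most one.
It is nonzero if and only if the following conditions hold.
\begin{enumerate}
\item
Every $\tau_i$ is unramified at all primes, $\psi_\infty$ is holomorphic of some type $(\Lambda,a)$, and $L(\bk)$ is one of $L^\pm(\Lambda,a)$.
\item
For all $i$, we have $\pair{\phi_{i,\infty}\boxtimes S_{d_i},L(\bk)}=\prod_{j\ne i}\ep(\tau_i\times\tau_j)^{\min\{d_i,d_j\}}$.
\item
If $a\ge1$, $k_n=n-a$ is even, $\one[2a+1]$ is a summand of $\psi$, and $\one\boxtimes S_{2a+1}$ occurs only once in $\psi_\infty$,
then $L(\half1,\tau_i)=0$ for some $i$ with $d_i=2a$.
\end{enumerate}
\end{cor}

\subsection{Proof of Lifting Theorem}\label{sec.LT}
We return to a totally real field $\F$.
Let $\pi$ be a holomorphic cuspidal representation of $\Sp_n(\A)$ of weight $(\bk_v)$, with parameter $\psi=\boxplus_i\tau_i[d_i]$.
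Let $\tau$ be a cuspidal representation of $\GL_{2r}(\A)$ with trivial central character, unramified at all finite places,
symplectic if $d$ is even and orthogonal if $d$ is odd.
For each real $v$, assume that $\tau_v$ is as in Theorem \ref{LT} and that the multiset $H_v'$ has no repeated element.
Define $\bk_v'$ and $N_{i,v}$ as there. If $d$ is odd, assume also that $\pi$ is unramified at all finite places.

Put $\psi'=\psi\boxplus\tau[d]$, and put $\pi_v'=L(\bk_v')$ for real $v$.
For finite $v$ and even $d$, write the $L$-parameter of $\tau_v$ as $\bigoplus_t(\xi_t\oplus\xi_t^{-1})$, and let $\pi'_v$ be the representation in Proposition \ref{padic} (3).
For finite $v$ and odd $d$, let $\pi_v'$ be the unramified member of $\Pi_{\psi'_v}$.

\begin{thm}\label{LT2}
The representation $\pi'=\otimes'_v\pi_v'$ of $\Sp_{n+rd}(\A)$ occurs in the space of cusp forms if and only if
\[
\ep(\tau_i\times\tau)^{\min\{d_i,d\}}=\prod_{v\mid\infty}(-1)^{d_i(dN_{i,v}+n_ird/2)}\qquad\text{for all $i$}.
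\]
Its multiplicity is then one.
\end{thm}
\begin{proof}
Fix a real place $v$, and put $J=\bigcup_tI(\beta_t,d)$. Its cardinality $rd$ is even.
By Proposition \ref{real}, $\psi_v$ has some type $(\Lambda,a)$, and $\pi_v=L^\pm(\Lambda,a)$.
Since $\Lambda\subset H(\bk_v)$, the set $J$ is disjoint from $\Lambda$. In particular, $\tau[d]$ is not a summand of $\psi$, so $\psi'$ is a global $A$-parameter.
If $a>0$, then $H(\bk_v)$ contains $-1$ or $0$, which forces $J\subset\Z_{\ge0}$.
Hence $\psi_v'$ is holomorphic of type $(\Lambda\cup J,a)$, with the same unipotent blocks as $\psi_v$.
If $\pi_v=L^-$, then $c\in H(\bk_v)$, so $c$ is the same for $\Lambda$ and for $\Lambda\cup J$.
Therefore
\[
\pi_v'=L^\pm(\Lambda\cup J,a)\in\Pi_{\psi_v'},
\]
with the same sign as $\pi_v$.

We compare the characters by Proposition \ref{real}.
The sign of a block $\rho_\alpha\boxtimes S_{d_i}$ is multiplied by $(-1)^{d_id\,\#\{t\mid\beta_t>\alpha\}}$.
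Since $m$ increases by the even integer $rd$, the sign of each unipotent block is multiplied by $(-1)^{rd/2}$.
The number of unipotent blocks in $\phi_{i,v}\boxtimes S_{d_i}$ has the parity of $n_id_i$. Thus
\[
\pair{\phi_{i,v}\boxtimes S_{d_i},\pi'_v}=(-1)^{d_i(dN_{i,v}+n_ird/2)}\pair{\phi_{i,v}\boxtimes S_{d_i},\pi_v}.
\]
At the finite places the signs do not change, by Proposition \ref{padic}.
The right hand side of \eqref{sign} is multiplied by $\ep(\tau_i\times\tau)^{\min\{d_i,d\}}$, and the equation for $\tau[d]$ follows from the others.
Since $\pi$ satisfies \eqref{sign}, the stated condition is equivalent to $\pi'\subset\cA^2(\Sp_{n+rd}(\A))$.

Assume this condition, and suppose that $\pi'$ is not cuspidal.
Then it satisfies (a)--(c) of Proposition \ref{cusp} for a summand $\chi[2b+1]$, which must be a summand of $\psi$.
Condition (a) for $\pi$ follows from Remark \ref{conda}, since the data listed there are the same for $\pi_v$ and $\pi'_v$.
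Condition (c) for $\pi$ is clear.
If $d$ is odd, (b) is automatic.
If $d$ is even, no exponent in the cuspidal support of $\xi_t\circ\det_d$ is an integer.
Hence $\kappa(\pi_v)=\kappa(\pi'_v)=e_v(\psi')\ge e_v(\psi)$, and (b) holds by \eqref{bound}.
So $\pi$ is not cuspidal, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LT}]
A lift is the same thing as a Hecke eigenform with parameter $\psi'=\psi_g\boxplus\tau[d]$.
Let $\pi$ be generated by $g$. Then every $\pi'_p$ is the unramified member of $\Pi_{\psi'_p}$, so (A) is a case of Theorem \ref{LT2}.

For (B), suppose that a lift $F$ exists.
Let $\psi_{g,\infty}$ have type $(\Lambda,a)$.
The parameter $\psi'_\infty$ is holomorphic with the same unipotent blocks.
So $\Lambda$ and the $I(\beta_t,d)$ are disjoint, and $\psi'_\infty$ has type $(\Lambda',a)$, where $\Lambda'$ is their union.
If $k_n>n$, then $a=0$. If $0\notin H'$, then $0\notin\Lambda'$.
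In both cases $L^-(\Lambda,a)$ and $L^-(\Lambda',a)$ are zero.
So $g$ and $F$ generate $L^+(\Lambda,a)$ and $L^+(\Lambda',a)$, and the weight of $F$ corresponds to the set $\Lambda'\cup[-a,-1]=H'$.
\end{proof}

\subsection{Proof of the strong multiplicity one theorem}\label{sec.SMO}
Let $\F=\Q$. All $\tau_i$ below have trivial central character. Note that $\det\rho_\alpha=\sgn$ for even $\alpha$.

\begin{proof}[Proof of Theorem \ref{SMO} (A) and (B)]
The forms $F_1$ and $F_2$ have the same parameter $\psi$. Let $\psi_\infty$ have type $(\Lambda,a)$.
Suppose that they are not proportional.
By Corollary \ref{class}, they generate $L^+(\Lambda,a)$ and $L^-(\Lambda,a)$ in some order, and $1\le c\le a$.
This proves (B), and (A) for equal weights.

Since $l\le c\le a$, there is only one unipotent block of size $2a+1$. Let $\tau_0[2a+1]$ be the summand of $\psi$ which contains it.
The $L$-parameter of $\tau_{0,\infty}$ is the sum of $\sgn^m$ and of $t$ representations $\rho_\alpha$ with even $\alpha>0$, and $t\equiv m\bmod2$.
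If $t=0$, then $\tau_0=\one$, and Corollary \ref{class} (3) for $L^+$ shows that $\psi$ has a summand $\tau_1[2a]$.
Whether $t=0$ or not, $\Lambda$ contains a segment $I(\alpha,d)$ with $d\ge2a>c$.
As $c\notin\Lambda$, this segment lies above $c$.
So $\Lambda\cup[-a,-1]$ has a gap, and the weight of $L^+$ is not scalar. This proves (A) for scalar weights.

Next we consider the element $0\in\Lambda$.
If $l=0$, it is the smallest element of some $I(\alpha,d)$ with $\alpha>0$, so $c\ge2$.
If $l\ge1$, the characters of $L^+$ and $L^-$ differ exactly on the two smaller unipotent blocks.
Both satisfy Corollary \ref{class} (2), so these blocks belong to one summand of $\psi$.
Hence $l=1$, and this summand is $\tau'[1]$, where the characters in the $L$-parameter of $\tau'_\infty$ are $\one$ and $\sgn$.
As the determinant is trivial, this $L$-parameter also contains some $\rho_\alpha$ with $\alpha>0$.
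In both cases $\Lambda$ has two elements outside the long segment. Therefore
\[
n=m+a\ge3a+2\ge5.
\]

Suppose that $n=7$. Then $a=c=1$ and $m=6$. So $l=1$, and $\psi$ contains $\tau'[1]$, of dimension at least $4$.
If $t>0$, then $t\ge2$, and $\tau_0[3]$ has dimension at least $15$. This is impossible, since $\psi$ has dimension $15$.
If $t=0$, then $\one[3]\boxplus\tau_1[2]\boxplus\tau'[1]$ has dimension at least $11$.
Corollary \ref{class} (2) for $\one[3]$ reads
\[
-1=(-1)^{m(m-1)/2}=\prod_{i\ne0}\ep(\tau_i)^{\min\{d_i,3\}}.
\]
This requires a summand with $d_i$ even and $d_i\ge4$. Its dimension is at least $8$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SMO} (C)]
Choose two distinct normalized Hecke eigenforms $f_1,f_2\in S_w(\SL_2(\Z))$. This is possible for $w=24$ and for every even $w\ge28$.
By Ramakrishnan \cite{R}, the tensor products
\[
\tau'=\tau_{f_1}\boxtimes\tau_{f_2},\qquad\tau''=\tau_{\Delta_{16}}\boxtimes\tau_{\Delta_{12}}
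\]
are cuspidal orthogonal representations of $\GL_4(\A)$, since distinct forms of level one are neither dihedral nor twists of each other.
Their archimedean $L$-parameters are $\rho_{2w-2}\oplus\one\oplus\sgn$ and $\rho_{26}\oplus\rho_4$.
The symmetric square $\Sym^2\tau_{\Delta_{12}}$ of \cite{GJ} is cuspidal and orthogonal, with $L$-parameter $\rho_{22}\oplus\sgn$.
Consider the following parameters.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
n&\psi&\Lambda&\text{signs}\\\hline
5&\tau'[1]\boxplus\tau_{\Delta_{18}}[2]\boxplus\one[3]&\{w-1,9,8,0\}&-,-,+\\
6&\tau'[1]\boxplus\Sym^2\tau_{\Delta_{12}}[3]&\{w-1,12,11,10,0\}&+,+\\
8&\tau'[1]\boxplus\tau''[1]\boxplus\Sym^2\tau_{\Delta_{12}}[3]&\{w-1,13,12,11,10,2,0\}&+,+,+
\end{array}
\]
Each is holomorphic of type $(\Lambda,1)$ with $l=c=1$, so both $L^+$ and $L^-$ are nonzero.
The last column lists the values on the summands of $\psi$ given by Proposition \ref{real}. They are the same for $L^+$ and $L^-$.

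For $n=6$ and $n=8$, all $d_i$ are odd, so Corollary \ref{class} (2) holds, and (3) is empty.
For $n=5$, condition (2) holds because $\ep(\tau'\times\tau_{\Delta_{18}})=-1$, by the formula in Remark \ref{remLT} (1).
Condition (3) holds because $\Delta_{18}$ has root number $-1$.
Hence in each of these degrees we get two Hecke eigenforms of different weights with parameter $\psi$.

Now let $d\ge2$, and let $f\in S_{2k}(\SL_2(\Z))$ be a Hecke eigenform with $k\equiv d\bmod2$ and $k-d\ge w$.
We apply Theorem \ref{LT} (A), with $\tau_f[2d]$, to both forms of degree $5$ or of degree $6$.
For odd $d_i$ we have $d_i<2d$, and the two sides of \eqref{star} are $(-1)^{kn_i}$ and $(-1)^{dn_i}$.
So both forms lift, and the lifts have different weights and the same standard $L$-function.
This gives the degrees $5+2d$ and $6+2d$, that is, all $n\ge9$.
Varying $w$, we obtain infinitely many $L$-functions in each degree.
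\end{proof}

\begin{rem}\label{37}
In Theorem \ref{SMO} (A), it is not enough that one of the weights be scalar.
Let $f\in S_{50}(\SL_2(\Z))$ be a Hecke eigenform, and put
\[
\psi=\tau_{\Delta_{12}}[12]\boxplus\tau_f[24]\boxplus\one[25].
\]
Then $\Lambda=[0,11]\cup[13,36]$ and $a=c=12$.
All signs in Corollary \ref{class} (2) are $+1$, and $L(\half1,\tau_f)=0$.
So there are Hecke eigenforms of degree $48$ with parameter $\psi$, one of scalar weight $37$,
and one of weight $(37,\dots,37,36,\dots,36)$ with each entry repeated $24$ times.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar}
J. Arthur, {\em The endoscopic classification of representations: orthogonal and symplectic groups},
Amer. Math. Soc. Colloq. Publ. {\bf61}, 2013.

\bibitem{At}
H. Atobe, {\em Applications of Arthur's multiplicity formula to Siegel modular forms}, arXiv:1810.09089.

\bibitem{ACIKY}
H. Atobe, M. Chida, T. Ibukiyama, H. Katsurada and T. Yamauchi, {\em Harder's conjecture I},
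J. Math. Soc. Japan {\bf75} (2023).

\bibitem{BL}
J. Bernstein and E. Lapid, {\em On the meromorphic continuation of Eisenstein series},
J. Amer. Math. Soc. {\bf37} (2024), 187--234.

\bibitem{CL}
G. Chenevier and J. Lannes, {\em Automorphic forms and even unimodular lattices},
Ergeb. Math. Grenzgeb. (3) {\bf69}, Springer, 2019.

\bibitem{CR}
G. Chenevier and D. Renard, {\em Level one algebraic cusp forms of classical groups of small rank},
Mem. Amer. Math. Soc. {\bf237} (2015), no.~1121.

\bibitem{CT}
G. Chenevier and O. Ta\"ibi, {\em Discrete series multiplicities for classical groups over $\Z$ and level $1$ algebraic cusp forms},
Publ. Math. IH\'ES {\bf131} (2020), 261--323.

\bibitem{GJ}
S. Gelbart and H. Jacquet, {\em A relation between automorphic representations of $\GL(2)$ and $\GL(3)$},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf11} (1978), 471--542.

\bibitem{Ho}
S. Horinaga, {\em On $A$-parameters containing unitary lowest weight representations of $\U(p,q)$}, arXiv:2502.07300.

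\bibitem{Ib}
T. Ibukiyama, {\em Lifting conjectures from vector valued Siegel modular forms of degree two},
Comment. Math. Univ. St. Pauli {\bf61} (2012), 87--102.

\bibitem{JS1}
H. Jacquet and J. A. Shalika, {\em A non-vanishing theorem for zeta functions of $\GL_n$},
Invent. Math. {\bf38} (1976), 1--16.

\bibitem{JS2}
H. Jacquet and J. A. Shalika, {\em On Euler products and the classification of automorphic forms. II},
Amer. J. Math. {\bf103} (1981), 777--815.

\bibitem{KaV}
M. Kashiwara and M. Vergne, {\em On the Segal--Shale--Weil representations and harmonic polynomials},
Invent. Math. {\bf44} (1978), 1--47.

\bibitem{KnV}
A. W. Knapp and D. A. Vogan, {\em Cohomological induction and unitary representations},
Princeton Math. Ser. {\bf45}, 1995.

\bibitem{Moe1}
C. M{\oe}glin, {\em Sur certains paquets d'Arthur et involution d'Aubert--Schneider--Stuhler g\'en\'eralis\'ee},
Represent. Theory {\bf10} (2006), 86--129.

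\bibitem{Moe2}
C. M{\oe}glin, {\em Formes automorphes de carr\'e int\'egrable non cuspidales},
Manuscripta Math. {\bf127} (2008), 411--467.

\bibitem{Moe3}
C. M{\oe}glin, {\em Comparaison des param\`etres de Langlands et des exposants \`a l'int\'erieur d'un paquet d'Arthur},
J. Lie Theory {\bf19} (2009), 797--840.

\bibitem{Moe4}
C. M{\oe}glin, {\em Multiplicit\'e $1$ dans les paquets d'Arthur aux places $p$-adiques},
On certain $L$-functions, Clay Math. Proc. {\bf13}, 2011, 333--374.

\bibitem{Moe5}
C. M{\oe}glin, {\em Image des op\'erateurs d'entrelacements normalis\'es et p\^oles des s\'eries d'Eisenstein},
Adv. Math. {\bf228} (2011), 1068--1134.

\bibitem{MR1}
C. M{\oe}glin and D. Renard, {\em Sur les paquets d'Arthur des groupes classiques r\'eels},
J. Eur. Math. Soc. {\bf22} (2020), 1827--1892.

\bibitem{MR2}
C. M{\oe}glin and D. Renard, {\em Sur les paquets d'Arthur aux places r\'eelles, translation},
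Geometric aspects of the trace formula, Simons Symp., Springer, 2018; arXiv:1704.05096.

\bibitem{MR3}
C. M{\oe}glin and D. Renard, {\em Sur les paquets d'Arthur de $\Sp(2n,\R)$ contenant des modules unitaires de plus haut poids, scalaires},
Nagoya Math. J. {\bf241} (2021); arXiv:1802.04611.

\bibitem{MW}
C. M{\oe}glin and J.-L. Waldspurger, {\em Spectral decomposition and Eisenstein series},
Cambridge Tracts in Math. {\bf113}, 1995.

\bibitem{R}
D. Ramakrishnan, {\em Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$},
Ann. of Math. (2) {\bf152} (2000), 45--111.

\bibitem{T}
O. Ta\"ibi, {\em Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf50} (2017), 269--344.

\bibitem{W1}
R. Weissauer, {\em Vektorwertige Siegelsche Modulformen kleinen Gewichtes},
J. Reine Angew. Math. {\bf343} (1983), 184--202.

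\bibitem{W2}
R. Weissauer, {\em Stabile Modulformen und Eisensteinreihen}, Lecture Notes in Math. {\bf1219}, Springer, 1986.

\bibitem{X}
B. Xu, {\em On M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $\Sp(N)$ and $\mathrm{SO}(N)$},
Canad. J. Math. {\bf69} (2017), 890--960.

\end{thebibliography}
\end{document}
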